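\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cAop{\mathcal{A}^{\mathrm{op}}}
\newcommand\cW{\mathcal{W}}
\newcommand\sL{\mathscr{L}}
\newcommand\cond[1]{(\mathrm{#1})}
\newcommand\DO[1]{(\mathrm{D}\Omega_{#1})}
\newcommand\DOop[1]{(\mathrm{D}\Omega^{\mathrm{op}}_{#1})}
\DeclareMathOperator\id{id}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Proj{Proj}
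\DeclareMathOperator\Ind{Ind}

\begin{document}

\title[Extension beyond the four standard cases]{The extension problem for $(LB)$-spaces beyond the four standard cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a locally complete space with a fundamental sequence of bounded sets. An $(LB)$-space $Z$ is weakly $E$-acyclic if, for every exact sequence $0\to X\to Y\to Z\to 0$ of $(LB)$-spaces, all operators $X\to E$ extend to $Y$. Debrouwere and Neyt characterized this property by a condition $\cond{S}$ in four standard cases. We determine the largest class of spaces $E$, and the largest class of spaces $Z$, for which $\cond{S}$ is sufficient. We also characterize weak $E$-acyclicity for a class of pairs that contains all pairs of co-echelon spaces of arbitrary orders and all pairs of hilbertizable spaces: it is equivalent to $\cond{S}$ together with a local extension property. For hilbertizable spaces the local property is shown to be a logarithmic decay condition on approximation numbers.
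\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a locally convex Hausdorff space (lcHs). An $(LB)$-space $Z$ is called \emph{weakly $E$-acyclic} \cite{DN} if, for each algebraically exact sequence
\begin{equation}\label{ses}
0\longrightarrow X\overset{\iota}{\longrightarrow} Y\overset{Q}{\longrightarrow} Z\longrightarrow 0
\end{equation}
of $(LB)$-spaces and continuous linear maps, the map $L(Y,E)\to L(X,E)$, $T\mapsto T\circ\iota$, is surjective. The study of this property goes back to Vogt \cite{V78}. By duality, it yields $E$-valued versions of surjectivity theorems for operators between Fr\'echet--Schwartz spaces.

Assume that $E$ is locally complete and has a fundamental sequence of bounded sets. Debrouwere and Neyt \cite[Theorem 3.7]{DN} proved that $Z$ is weakly $E$-acyclic precisely when the pair $(E,Z)$ satisfies a condition $\cond{S}$, recalled in Section \ref{s:prelim}, in each of the following cases:
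\begin{equation}\label{four}
\begin{gathered}
E\cong k^\infty(A)\text{ is non-normable};\qquad E\text{ is an infinite-dimensional $(LN)$-space};\\
Z\cong k^1(A);\qquad Z\text{ is an $(LN)$-space}.
\end{gathered}
\end{equation}
The corresponding four cases govern the splitting theory of Fr\'echet spaces \cite{V87}, \cite[Section 5.2]{W} and of $(PLS)$-spaces \cite{BD}. The closest result outside them is due to Doma\'nski and Masty\l o \cite{DM} (see also \cite{V11}), who characterized the splitting of exact sequences of Fr\'echet--Hilbert spaces. In their theorem the middle space has to be hilbertizable too, whereas $Y$ in \eqref{ses} is arbitrary.

The aim of this article is to find out how far the restriction \eqref{four} can be removed. In Section \ref{s:main} we introduce \emph{linearizable} spaces. Roughly, these are the spaces whose interpolation inequalities can be realized by linear operators. All hilbertizable $(LB)$-spaces and all weighted inductive limits of solid function spaces are of this kind. Our main result, Theorem \ref{t:main}, says that $\cond{S}$ characterizes weak $E$-acyclicity if $E$ is infinite-dimensional, linearizable and locally injective, or if $Z$ is linearizable and locally projective. This contains all of \eqref{four}. It further says that, if both spaces are linearizable, then neither injectivity nor projectivity is needed: apart from a degenerate case,
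\[
Z\text{ is weakly $E$-acyclic}\iff (E,Z)\text{ satisfies $\cond{S}$ and $\cond{L}$},
\]
where $\cond{L}$ is an extension property for exact sequences of Banach spaces.

In Section \ref{s:opt} we prove that the one-sided assumptions are optimal. The implication ``$\cond{S}\Rightarrow$ weakly $E$-acyclic'' holds for all $Z$ \emph{if and only if} $E$ is linearizable and locally injective. For acyclic $Z$, it holds for all $E$ \emph{if and only if} $Z$ is linearizable and locally projective. Two examples show that linearizability cannot be omitted.

In Section \ref{s:hilbert} we evaluate $\cond{L}$ for hilbertizable spaces, which solves the extension problem explicitly for all such pairs. For instance, let $Z$ and $E$ be the duals of the hilbertian power series spaces of infinite type with exponents $(\alpha_j)$ and $(\beta_j)$. Then $Z$ is weakly $E$-acyclic if and only if
\[
\log\log j=O(1+\alpha_j+\beta_j),
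\]
while \eqref{four} requires $\log j=O(\alpha_j)$ or $\log j=O(\beta_j)$. Section \ref{s:appl} records the consequences for splitting and for tensorized maps.

The reduction to the derived projective limit and the necessity of the weak form of $\cond{S}$ are taken from \cite{DN}, which builds on \cite{V78,V87}. Invariants depending on a function are familiar from \cite{MV}, conditions ``by operators'' from the work of Peris \cite{Pe}, and smoothing operators from tame splitting theory \cite{PV}. Our main new observation is that $\cond{S}$ improves itself by a power, which makes a telescoping series converge absolutely. Applied to cocycles instead of operators, the same series leads to the necessity of $\cond{L}$.

\section{Preliminaries}\label{s:prelim}

This section sets up the notation and states the results from \cite{DN,W} that we use.

\subsection{Notation}
Scalars are complex and $\N=\{0,1,\dots\}$. For Banach spaces $H,F$ we write $\|\cdot\|_{H\to F}$ for the norm and $B(H,F)$ for the closed unit ball of $L(H,F)$. Inclusion maps are denoted by $1$.

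Throughout, $Z=\Ind(Z_n)_{n\in\N}$ is a (Hausdorff) $(LB)$-space, and the norms $\|\cdot\|_n$ of its steps decrease with $n$. The letter $E$ always stands for a non-zero locally complete lcHs with a fundamental sequence of bounded sets. We fix Banach spaces $E_N$, continuously included in $E$, with closed unit balls $B_0\subseteq B_1\subseteq\cdots$ such that each bounded set lies in a multiple of some $B_N$. If $E$ is an $(LB)$-space, any defining spectrum can be used after rescaling, by Grothendieck's factorization theorem. None of the conditions below depends on these choices. An $(LB)$-space is locally complete whenever the increasing unit balls of its steps are closed in it \cite[\S 29.5(4)]{K}.

We call $E$ \emph{locally injective} if for each $N$ some inclusion $E_N\to E_M$ factors through a space $\ell^\infty(I)$. We call $Z$ \emph{locally projective} if for each $n$ some inclusion $Z_n\to Z_m$ factors through a space $\ell^1(I)$. An $(LB)$-space is \emph{hilbertizable} if its steps can be chosen to be Hilbert spaces, and an \emph{$(LN)$-space} if they can be chosen with nuclear inclusions.

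Let $\Lambda$ be a Banach space of (classes of) measurable functions on a measure space, with values in a Banach space, such that $hf\in\Lambda$ and $\|hf\|\le\|h\|_\infty\|f\|$ for all $f\in\Lambda$ and scalar $h\in L^\infty$. Given measurable weights $a_0\ge a_1\ge\dots>0$, let $\Lambda(a_n)=\{f\mid a_nf\in\Lambda\}$, normed by $\|a_nf\|$. An $(LB)$-space isomorphic to $\Ind(\Lambda(a_n))_n$ is called \emph{weighted}. The choices $\Lambda=\ell^p(I)$ and $\Lambda=c_0(I)$ give the co-echelon spaces $k^p(A)$ and $k_0(A)$.

\subsection{The conditions $\cond{S}$ and $\cond{WS}$}
The pair $(E,Z)$ satisfies $\cond{S}$ if
\begin{gather*}
\forall n\ \exists m\ge n\ \forall k\ge m\ \exists N\ \forall M\ge N,\varepsilon>0\ \exists K\ge M,C>0\ \forall z\in Z_n:\\
\|z\|_mB_M\subseteq C\|z\|_kB_K+\varepsilon\|z\|_nB_N .
\end{gather*}
Replacing $\varepsilon$ by $C$ in the inclusion gives $\cond{WS}$. The space $Z$ is \emph{acyclic} if and only if
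\begin{equation}\label{Q}
\forall n\ \exists m\ge n\ \forall k\ge m,\varepsilon>0\ \exists C\ \forall z\in Z_n:\quad \|z\|_m\le C\|z\|_k+\varepsilon\|z\|_n
\end{equation}
(see \cite[Subsection 3.1]{DN}). For given $n,m,k$, this says that every sequence that is bounded in $Z_n$ and null in $Z_k$ is null in $Z_m$.

\begin{proposition}[{\cite[Proposition 3.2 and Corollary 3.4]{DN}}]\label{p:SWS}
Condition $\cond{S}$ holds if and only if $\cond{WS}$ holds and $Z$ is acyclic. If $E$ has no fundamental bounded set, that is, no bounded set absorbing all others, then $\cond{WS}$ implies $\cond{S}$.
\end{proposition}

\subsection{Projective spectra}
Let $\sL(Z,E)$ be the projective spectrum formed by the $(LB)$-spaces $L(Z_n,E)=\bigcup_NL(Z_n,E_N)$ and the restriction maps. Its projective limit is $L(Z,E)$. We write $\Proj^1\sL(Z,E)=0$ if $(T_n)_n\mapsto(T_n-T_{n+1}|_{Z_n})_n$ is surjective on $\prod_nL(Z_n,E)$. Consider the condition
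\begin{equation}\tag{$\mathrm{P}_\varepsilon$}\label{Pe}
\begin{gathered}
\forall n\ \exists m\ge n\ \forall k\ge m\ \exists N\ \forall M\ge N,\varepsilon>0\ \exists K\ge M,C>0:\\
B(Z_m,E_M)\subseteq CB(Z_k,E_K)+\varepsilon B(Z_n,E_N)\quad\text{on }Z_n,
\end{gathered}
\end{equation}
and let $\cond{P}$ be obtained by replacing $\varepsilon$ by $C$ in the inclusion.

\begin{proposition}[{\cite[Propositions 3.9, 3.19 and Lemma 3.20]{DN}}]\label{p:known}
If \eqref{Pe} holds or $Z$ is weakly $E$-acyclic, then $\Proj^1\sL(Z,E)=0$. The latter implies $\cond{P}$ and $\cond{WS}$.
\end{proposition}

The next result is a special case of the theorem of Palamodov and Retakh.

\begin{proposition}[{\cite[Theorem 3.2.9]{W}}]\label{p:PR}
If $\Proj^1\sL(Z,E)=0$, there are Banach disks $\mathcal D_n\subseteq L(Z_n,E)$ with $\mathcal D_{n+1}|_{Z_n}\subseteq\mathcal D_n$ such that for each $n$ there is $m\ge n$ with $L(Z_m,E)\subseteq L(Z,E)+\mathcal D_n$ on $Z_n$.
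\end{proposition}

By homogeneity, $\mathcal D_n$ may be replaced by any positive multiple in the last inclusion. Thus, for a Banach space $F$, $\Proj^1\sL(Z,F)=0$ implies
\begin{equation}\label{dense}
\forall n\ \exists m\ge n:\quad L(Z_m,F)|_{Z_n}\subseteq\overline{L(Z,F)|_{Z_n}}^{\,L(Z_n,F)} .
\end{equation}

\subsection{Projective presentations}\label{ss:pres}
For a Banach space $H$, let $P(H)$ be the Banach space of scalar families $c=(c_x)_{x\in H\setminus\{0\}}$ with $\|c\|=\sum|c_x|\|x\|<\infty$. Its unit vectors are denoted by $\delta_x$, and $\delta_0=0$. Let $\kappa(H)$ be the kernel of the quotient map $\pi:P(H)\to H$, $\delta_x\mapsto x$. The finitely supported elements are dense in $\kappa(H)$: replace a truncation $c'$ of $c$ by $c'-\delta_{\pi c'}$.

Each $S\in L(H,H_1)$ induces $\widehat S\in L(P(H),P(H_1))$, $\delta_x\mapsto\delta_{Sx}$. We have $\|\widehat S\|\le\|S\|$ and $\pi\widehat S=S\pi$, so $\widehat S$ maps $\kappa(H)$ into $\kappa(H_1)$. The assignment $S\mapsto\widehat S$ respects composition but is not additive. With $P_n=P(Z_n)$, $\kappa_n=\kappa(Z_n)$, $P=\Ind(P_n)_n$ and $\kappa=\Ind(\kappa_n)_n$, we get an exact sequence of $(LB)$-spaces
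\begin{equation}\label{pres}
0\longrightarrow\kappa\longrightarrow P\longrightarrow Z\longrightarrow0 .
\end{equation}

\section{An extension result for linearizable spaces}\label{s:main}

We first split $\cond{S}$ into a condition on $E$ and a condition on $Z$, and use these to define linearizability. The main result is stated in Subsection \ref{ss:statement} and proved in the two subsections that follow it.

\subsection{The class $\cA(E)$ and the conditions $\DO{W}$}
Let $\cW$ be the set of non-decreasing functions $[1,\infty)\to[1,\infty)$. For $v,w\in\cW$ put
\[
(v*w)(t)=v(t)\,w(tv(t)).
\]
This operation is associative, and $v*w\ge vw\ge\max(v,w)$. A non-empty set $W\subseteq\cW$ is \emph{stable} if it is closed under $*$.

\begin{definition}
$\cA(E)$ is the set of all $w\in\cW$ such that
\[
\exists N\ \forall M\ge N\ \exists K\ge M,C\ge1\ \forall t\ge1:\quad B_M\subseteq C\big(tB_N+w(t)^{-1}B_K\big).
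\]
Its subset $\cAop(E)$ is defined by requiring, with the same quantifiers, operators $U_t$ with
\[
\|U_t\|_{E_M\to E_N}\le Ct,\qquad\|1-U_t\|_{E_M\to E_K}\le Cw(t)^{-1}.
\]
\end{definition}

\begin{definition}
Let $W$ be stable. We say that $Z$ satisfies $\DO{W}$ if
\begin{gather*}
\forall n\ \exists m\ge n\ \forall k\ge m\ \exists w\in W,C\ge1\ \forall t\ge1:\\
\|z\|_m\le C\big(w(t)\|z\|_k+t^{-1}\|z\|_n\big),\qquad z\in Z_n.
\end{gather*}
It satisfies $\DOop{W}$ if, with the same quantifiers, there are operators $S_t$ with
\[
\|S_t\|_{Z_k\to Z_m}\le Cw(t),\qquad\|1-S_t\|_{Z_n\to Z_m}\le Ct^{-1},
\]
where $S_t=1$ on $Z_n$ is required if $w$ is bounded.
\end{definition}

\begin{lemma}\label{l:improve}
\emph{(i)} The sets $\cA(E)$ and $\cAop(E)$ are stable. If one of them contains $w$, it contains $w^2$.

\noindent\emph{(ii)} In $\DO{W}$ and $\DOop{W}$ one may replace $t^{-1}$ by $t^{-2}$.
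\end{lemma}

\begin{proof}
(i) Both sets contain all bounded members of $\cW$ and are closed under passing to smaller members. Given $v,w\in\cA(E)$, take $N$ suitable for both. Inserting
\[
B_K\subseteq C'\big(tv(t)B_N+w(tv(t))^{-1}B_{K'}\big)
\]
into $B_M\subseteq C(tB_N+v(t)^{-1}B_K)$ shows that $v*w\in\cA(E)$, with the same $N$. In the operator case, let $U_t$ belong to $v$ and $M$, let $U'_t$ belong to $w$ and $K$, and use $U_t+U'_{tv(t)}(1-U_t)$.

(ii) Choose $m_1$ for $n$ and $m$ for $m_1$. For $k\ge m$ let $w_1,w_2$ be the corresponding functions, and set $w=w_1*w_2$. In the scalar case, insert the estimate for $\|z\|_{m_1}$ into that for $\|z\|_m$. In the operator case, combine the two families into $S_t=S^{(2)}_t+(1-S^{(2)}_t)S^{(1)}_t$, for which $1-S_t=(1-S^{(2)}_t)(1-S^{(1)}_t)$ on $Z_n$.
\end{proof}

In particular, the condition $\cond{A}$ of \cite[Section 4]{DN} means that $\cA(E)$ contains $t\mapsto t$. The condition $(\mathrm D\Omega)$ considered there is $\DO{W}$ for $W=\{t\mapsto t^p\mid p>0\}$.

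\begin{proposition}\label{p:sep}
$(E,Z)$ satisfies $\cond{S}$ if and only if $Z$ satisfies $\DO{\cA(E)}$.
\end{proposition}

\begin{proof}
Assume $\cond{S}$. Given $n$, take $m$ suitable for both $\cond{S}$ and \eqref{Q}. For $k\ge m$ set
\begin{equation}\label{defw}
w(t)=\sup\Big(\{1\}\cup\Big\{\frac{\|z\|_m}{\|z\|_k}\ \Big|\ 0\ne z\in Z_n,\ \|z\|_n\le t\|z\|_m\Big\}\Big).
\end{equation}
This is finite by \eqref{Q}, so $w\in\cW$, and $\|z\|_m\le w(t)\|z\|_k+t^{-1}\|z\|_n$ on $Z_n$. Let $N,M,K,C$ be as in $\cond{S}$, with $\varepsilon=1$ and $C\ge1$. If $w(t)>1$, there is $z\in Z_n$ with
\begin{equation}\label{extremal}
\|z\|_m=1,\qquad\|z\|_n\le t,\qquad\|z\|_k\le2/w(t).
\end{equation}
Hence $B_M\subseteq tB_N+2Cw(t)^{-1}B_K$, an inclusion that is trivial if $w(t)=1$. So $w\in\cA(E)$.

Conversely, $\DO{\cA(E)}$ implies \eqref{Q}. Let $n,m,k,w,C$ be as in $\DO{\cA(E)}$, and let $N,M,K,C'$ witness $w\in\cA(E)$. For $z\in Z_n$ with $\|z\|_m=1$ take $t=2C\|z\|_n$. Then $1\le2Cw(t)\|z\|_k$, so that $B_M\subseteq2CC'(\|z\|_nB_N+\|z\|_kB_K)$. This is $\cond{WS}$, and Proposition \ref{p:SWS} applies.
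\end{proof}

\begin{definition}
The space $Z$ is \emph{linearizable} if, for every stable $W$, it satisfies $\DOop{W}$ whenever it satisfies $\DO{W}$. The target space $E$ is \emph{linearizable} if $\cA(E)=\cAop(E)$ or, more generally, if $\DO{\cA(E)}$ and $\DO{\cAop(E)}$ are equivalent conditions on $(LB)$-spaces.
\end{definition}

The letter $Z$ or $E$ will always indicate which of the two notions is meant.

\begin{proposition}\label{p:classes}
If $Z$ is hilbertizable or weighted, it is linearizable. The same holds for $E$.
\end{proposition}

\begin{proof}
Suppose that $\|z\|_m\le\alpha\|z\|_k+\beta\|z\|_n$ on $Z_n$, with $\alpha>0$ and $\beta\ge0$. It is enough to find $S$ with $\|S\|_{Z_k\to Z_m}\le4\alpha$ and $\|1-S\|_{Z_n\to Z_m}\le4\beta$. (For bounded $w$, let $t\to\infty$ and take $\beta=0$.)

In the Hilbert case, $(\alpha z,\beta z)\mapsto z$ is an operator of norm at most $\sqrt2$ from a subspace of $Z_k\oplus_2Z_n$ to $Z_m$. It has an extension $\Phi$ of the same norm, and we put $Sz=\Phi(\alpha z,0)$. In the weighted case, let $D=\{a_m>4\max(\alpha a_k,\beta a_n)\}$. For $z\in Z_n$ the inequality gives $\|1_Dz\|_m\le\frac12\|1_Dz\|_m$, so every member of $\Lambda$ vanishes a.e.\ on $D$. Multiplication by the indicator function of $\{\alpha a_k\ge\beta a_n\}$ is then a suitable $S$.

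For $E$, suppose that $B_M\subseteq\alpha B_N+\beta B_K$ with $\alpha,\beta>0$. We need $U$ with $\|U\|_{E_M\to E_N}\le4\alpha$ and $\|1-U\|_{E_M\to E_K}\le4\beta$. In the Hilbert case, the solution $(x,y)\in E_N\oplus_2E_K$ of $\alpha x+\beta y=e$ of least norm depends linearly on $e\in E_M$ and has norm at most $\sqrt2\|e\|_{E_M}$. Put $Ue=\alpha x$. In the weighted case, let $D=\{1/a_M>4\max(\alpha/a_N,\beta/a_K)\}$. Then $1_DB_M\subseteq\frac12 1_DB_M$, so again $1_D\Lambda=0$. Take for $U$ the multiplication by the indicator function of $\{\alpha/a_N\ge\beta/a_K\}$.
\end{proof}

\subsection{Statement of the main result}\label{ss:statement}
The following property weakens the local weak $E$-acyclicity of \cite[Definition 3.10]{DN}.

\begin{definition}
$(E,Z)$ satisfies $\cond{L}$ if for each $n$ there is $m\ge n$ such that, for every exact sequence $0\to F\to G\overset{q}{\to}Z_m\to0$ of Banach spaces, each $T\in L(F,E)$ has a continuous linear extension to the Banach space $q^{-1}(Z_n)$, normed by $\|g\|_G+\|qg\|_n$.
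\end{definition}

\begin{theorem}\label{t:main}
Let $E\neq0$ be a locally complete lcHs with a fundamental sequence of bounded sets and let $Z$ be an $(LB)$-space. Assume one of the following:
\begin{itemize}
\item[(a)] $E$ is infinite-dimensional, linearizable and locally injective.
\item[(b)] $Z$ is linearizable and locally projective.
\item[(c)] $E$ and $Z$ are linearizable, and $E$ has no fundamental bounded set or $Z$ is acyclic.
\end{itemize}
Then $Z$ is weakly $E$-acyclic if and only if $(E,Z)$ satisfies $\cond{S}$ and $\cond{L}$. In the cases \emph{(a)} and \emph{(b)}, $\cond{L}$ always holds.
\end{theorem}

\begin{remark}
Nuclear maps factor through $\ell^1$, $\ell^2$ and $\ell^\infty$. By Proposition \ref{p:classes}, the first two cases of \eqref{four} therefore fall under (a), and the last two under (b). Case (a) also covers $E=\ell^\infty$, which is excluded in \eqref{four}.
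\end{remark}

\subsection{Sufficiency of $\cond{S}$ and $\cond{L}$}
We begin with a telescoping lemma, in the spirit of the fundamental lemma of real interpolation.

\begin{lemma}\label{l:tele}
Let $w\in\cW$ and $\theta>0$. There are $C_\theta>0$ and a possibly empty sequence $(s_r)_{r\ge1}$ in $[1,\infty)$ with
\begin{equation}\label{sums}
\sum_{r\ge1}s_r^{-1}\le\theta,\qquad\sum_{r\ge1}w(s_r)^{-1}\le2
\end{equation}
and the following property. Let $n\le k$, let $F$ be a Banach space and let $T\in L(Z_n,F)$. Suppose that there are operators $S_t$, $t\ge1$, with
\begin{equation}\label{approx}
\|S_t\|_{Z_k\to F}\le Cw(t),\qquad\|T-S_t\|_{Z_n\to F}\le Ct^{-2},
\end{equation}
and that $S_1=T$ on $Z_n$ if $w$ is bounded. Then $T=\sum_{r\ge0}D_r$ on $Z_n$, where
\begin{equation}\label{pieces}
\|D_0\|_{Z_k\to F}\le CC_\theta,\quad\|D_r\|_{Z_k\to F}\le4Cw(s_r),\quad\|D_r\|_{Z_n\to F}\le8Cs_r^{-2}\quad(r\ge1).
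\end{equation}
\end{lemma}

\begin{proof}
If $w$ is bounded, take the empty sequence and $D_0=S_1$. Otherwise let $t_0\ge\max(1,1/\theta)$ be a power of $2$. Recursively, put $s_r=2t_{r-1}$ and let $t_r\geq s_r$ be the largest power of $2$ with $w(t_r)\le2w(s_r)$. Then $s_{r+1}\ge2s_r$ and $w(s_{r+1})>2w(s_r)$, which gives \eqref{sums}. Take $C_\theta=w(t_0)$, $D_0=S_{t_0}$ and $D_r=S_{t_r}-S_{t_{r-1}}$.
\end{proof}

\begin{proposition}\label{p:core}
Suppose that $E$ is linearizable and locally injective, or that $Z$ is linearizable and locally projective, or that both are linearizable. Then $\cond{S}$ implies $\Proj^1\sL(Z,E)=0$.
\end{proposition}

\begin{proof}
We verify \eqref{Pe}. All $\mathrm D\Omega$-conditions are used with $t^{-2}$, as allowed by Lemma \ref{l:improve}.

\emph{Case 1: Both spaces are linearizable.} By Proposition \ref{p:sep}, $Z$ satisfies $\DOop{W}$ for $W=\cAop(E)$. Given $n$, choose $m$ accordingly, and for $k\ge m$ choose $w$, $C$ and $(S_t)$. Since $w^2\in W$, there is $N$ such that for each $M\ge N$ there are $K$, $C'$ and $(U_t)$ with
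\begin{equation}\label{U}
\|U_t\|_{E_M\to E_N}\le C't,\qquad\|1-U_t\|_{E_M\to E_K}\le C'w(t)^{-2}.
\end{equation}
Let $T\in B(Z_m,E_M)$ and $\theta>0$. Lemma \ref{l:tele}, applied with the operators $TS_t$, gives $T=\sum D_r$ on $Z_n$. Put
\begin{equation}\label{RS}
R=\sum_{r\ge1}U_{s_r}D_r,\qquad S=D_0+\sum_{r\ge1}(1-U_{s_r})D_r .
\end{equation}
By \eqref{sums}, \eqref{pieces} and \eqref{U}, the series converge absolutely and
\begin{equation}\label{RSest}
\|R\|_{Z_n\to E_N}\le8CC'\theta,\qquad\|S\|_{Z_k\to E_K}\le CC_\theta+8CC'.
\end{equation}
Moreover $T=S+R$ on $Z_n$. As $C$ and $C'$ do not depend on $\theta$, \eqref{Pe} follows.

\emph{Case 2: $E$ is linearizable and locally injective.} Now $Z$ satisfies $\DO{W}$ for $W=\cAop(E)$. Choose $m,w,C$ from this condition and $N$ as before. Given $M$, factor an inclusion $E_M\to E_{M'}$ as $\beta\alpha$ through $\ell^\infty(I)$, with $\|\alpha\|\le1$. Let $T\in B(Z_m,E_M)$. Norm $Z_k\times Z_n$ by $w(t)\|x\|_k+t^{-2}\|y\|_n$. On the diagonal, $(z,z)\mapsto\alpha Tz$ has norm at most $C$, so it has an extension $\Phi_t$ with values in $\ell^\infty(I)$ and the same bound. The operators $S_tx=\beta\Phi_t(x,0)$ satisfy \eqref{approx} with $F=E_{M'}$ and constant $C\|\beta\|$. If $w$ is bounded, then $\|z\|_m\le C(\sup w)\|z\|_k$ on $Z_n$, and we extend $\alpha T|_{Z_n}$ itself to $Z_k$. Now conclude as in Case 1, using \eqref{U} for $M'$.

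\emph{Case 3: $Z$ is linearizable and locally projective.} Here $Z$ satisfies $\DOop{\cA(E)}$. Given $n$, take $m_0$ from this condition, and $m\ge m_0$ such that $Z_{m_0}\to Z_m$ factors as $\beta\alpha$ through $\ell^1(I)$, with $\|\beta\|\le1$. For $k\ge m$ take $w$ and $C$, and write the inclusion $Z_n\to Z_{m_0}$ as $\sum D_r$ by Lemma \ref{l:tele}. Let $N,M,K$ witness $w^2\in\cA(E)$, and let $T\in B(Z_m,E_M)$. The map $T\beta$ sends the unit vectors of $\ell^1(I)$ into $B_M$. Decomposing their images, we get $T=T'_t+T''_t$ on $Z_{m_0}$, where
\[
\|T'_t\|_{Z_{m_0}\to E_N}\le C't,\qquad\|T''_t\|_{Z_{m_0}\to E_K}\le C'w(t)^{-2},
\]
with $C'$ independent of $T$, $t$ and $\theta$. Then $R=\sum_{r\ge1}T'_{s_r}D_r$ and $S=TD_0+\sum_{r\ge1}T''_{s_r}D_r$ satisfy \eqref{RSest}, and $T=S+R$ on $Z_n$.
\end{proof}

The next lemma is the argument of \cite[Theorem 3.11]{DN}.

\begin{lemma}\label{l:ML}
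If $\cond{L}$ holds and $\Proj^1\sL(Z,E)=0$, then $Z$ is weakly $E$-acyclic. Condition $\cond{L}$ holds if $E$ is locally injective or $Z$ is locally projective.
\end{lemma}

\begin{proof}
Given \eqref{ses}, one can choose defining spectra for which all sequences $0\to X_n\to Y_n\to Z_n\to0$ are exact \cite[Lemma 3.12]{DN}. The restriction morphism $\sL(Y,E)\to\sL(X,E)$ has kernel $\sL(Z,E)$. Let $m$ correspond to $n$ in $\cond{L}$. Since $Y_n$ is continuously included in $(Q|_{Y_m})^{-1}(Z_n)$, the restriction to $X_n$ of any $T\in L(X_m,E)$ extends to $Y_n$. This local surjectivity and the vanishing of $\Proj^1$ of the kernel imply that $L(Y,E)\to L(X,E)$ is surjective \cite[Proposition 3.1.8]{W}.

If $E$ is locally injective, each $T\in L(F,E)$ factors through some $\ell^\infty(I)$ and so extends to $G$. If $Z_n\to Z_m$ factors through $\ell^1(I)$, it lifts to an operator $v:Z_n\to G$, and $g\mapsto T(g-vqg)$ extends $T$ to $q^{-1}(Z_n)$.
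\end{proof}

\subsection{Necessity of $\cond{S}$ and $\cond{L}$}
We use the notation of Subsection \ref{ss:pres}.

\begin{lemma}\label{l:L}
Condition $\cond{L}$ is equivalent to
\begin{equation}\label{L'}
\forall n\ \exists m\ge n\ \forall\xi\in L(\kappa_m,E)\ \exists\eta\in L(P_n,E):\quad\eta=\xi\text{ on }\kappa_n .
\end{equation}
\end{lemma}

\begin{proof}
Taking $G=P_m$ in $\cond{L}$ gives \eqref{L'}. Conversely, let $F,G,q,T$ be as in $\cond{L}$. Choose $u\in L(P_m,G)$ with $qu=\pi$, and choose $\eta$ for $\xi=Tu|_{\kappa_m}$. The operator $F\times P_n\to q^{-1}(Z_n)$, $(f,c)\mapsto f+uc$, is surjective with kernel $\{(-uc,c)\mid c\in\kappa_n\}$. The map $(f,c)\mapsto Tf+\eta c$ vanishes on this kernel and induces the extension.
\end{proof}

\begin{lemma}\label{l:cocycle}
If $E$ and $Z$ are linearizable and satisfy $\cond{S}$, then $\Proj^1\sL(\kappa,E)=0$.
\end{lemma}

\begin{proof}
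We verify \eqref{Pe} for $(\kappa_n)_n$. Given $n$, choose $n'\geq n$ by $\cond{S}$, and choose $m$ for $n'$ as in Case 1 of Proposition \ref{p:core}. For $k\ge m$ take $w$ and $C$ as there, and take $N$ large enough both for \eqref{U} and for $\cond{S}$ with the indices $n,n',k$. Fix $M\ge N$ and $\varepsilon>0$. Let $K,C',(U_t)$ be as in \eqref{U}, and put $\theta=\varepsilon/(16CC')$.

Write the inclusion $i:Z_{n'}\to Z_m$ as $\sum_{r\ge0}D_r$ by Lemma \ref{l:tele}. The series in
\[
h=\widehat{i}-\sum_{r\ge0}\widehat{D_r}
\]
converges absolutely in $L(P_{n'},P_m)$, and $\pi h=0$. Hence $h\in L(P_{n'},\kappa_m)$. For $\xi\in B(\kappa_m,E_M)$ we obtain
\[
\xi=\xi h+\sum_{r\ge0}\xi\widehat{D_r}\qquad\text{on }\kappa_{n'}.
\]
The operators $\xi\widehat{D_r}$ obey \eqref{pieces} on $\kappa_k$ and $\kappa_{n'}$. Formula \eqref{RS} therefore writes their sum as $S+R$, with $\|R\|_{\kappa_{n'}\to E_N}\le\varepsilon/2$ and $\|S\|_{\kappa_k\to E_K}\le CC_\theta+8CC'$.

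It remains to treat $\xi h$, which is defined on all of $P_{n'}$ and satisfies $\xi h\delta_z\in\|h\|\|z\|_{n'}B_M$. By $\cond{S}$ there are $K'\ge K$ and $C''$, independent of $\xi$, such that
\[
\xi h\delta_z=e_z+f_z,\qquad e_z\in C''\|z\|_kB_{K'},\quad f_z\in\tfrac\varepsilon2\|z\|_nB_N\qquad(z\in Z_n).
\]
Put $e_z=0$ for $z\in Z_k\setminus Z_n$. Then $\delta_z\mapsto e_z$ and $\delta_z\mapsto f_z$ define elements of $C''B(P_k,E_{K'})$ and $\frac\varepsilon2B(P_n,E_N)$ whose sum is $\xi h$ on $P_n$. Adding their restrictions to $S$ and $R$ finishes the proof.
\end{proof}

\begin{lemma}\label{l:Baire}
If $Z$ is weakly $E$-acyclic and $\Proj^1\sL(\kappa,E)=0$, then $\cond{L}$ holds.
\end{lemma}

\begin{proof}
Let $\mathcal D_j\subseteq L(\kappa_j,E)$ be the Banach disks from Proposition \ref{p:PR}. Put $\Gamma=L(\kappa,E)$ and $V_j=\{\zeta\in\Gamma\mid\zeta|_{\kappa_j}\in\mathcal D_j\}$. The sets $\varepsilon V_j$ form a basis of zero neighborhoods for a metrizable group topology on $\Gamma$. This topology is complete. Indeed, on each $\kappa_j$ a Cauchy sequence eventually lies, and converges, in a translate of the Banach space spanned by $\mathcal D_j$, and the limits are compatible.

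Fix $n$. Let $\Gamma_N$ be the absolutely convex set of all $\zeta\in\Gamma$ such that $\zeta|_{\kappa_n}$ has an extension in $NB(P_n,E_N)$. Weak $E$-acyclicity, applied to \eqref{pres}, gives $\Gamma=\bigcup_N\Gamma_N$. By Baire's theorem there are $N$ and $V=\varepsilon V_j$, with $j\ge n$, such that
\[
V\subseteq\overline{\Gamma_N}-\overline{\Gamma_N}\subseteq2\Gamma_N+\tfrac12V .
\]
Iterating, each $\zeta\in V$ equals $\sum_{i<r}2^{1-i}\gamma_i+2^{-r}v_r$ with $\gamma_i\in\Gamma_N$ and $v_r\in V$. The last term tends to $0$ pointwise on $\kappa_n$. Summing the extensions of the $\gamma_i$ shows that $V\subseteq4\Gamma_N$.

Choose $m$ for $j$ by Proposition \ref{p:PR}, and let $\xi\in L(\kappa_m,E)$. There are $\zeta_r\in\Gamma$ with $(\xi-\zeta_r)|_{\kappa_j}\in2^{-r-1}\varepsilon\mathcal D_j$. Then $\zeta_{r+1}-\zeta_r\in2^{-r}V\subseteq2^{2-r}\Gamma_N$, and $\xi=\zeta_0+\sum_r(\zeta_{r+1}-\zeta_r)$ pointwise on $\kappa_n$. Summing extensions once more, we obtain \eqref{L'}.
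\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Sufficiency and the last assertion follow from Proposition \ref{p:core} and Lemma \ref{l:ML}.

Let $Z$ be weakly $E$-acyclic. Then $\Proj^1\sL(Z,E)=0$ and $\cond{WS}$ holds. By Proposition \ref{p:SWS}, we get $\cond{S}$ if $E$ has no fundamental bounded set or $Z$ is acyclic. In case (c), Lemmas \ref{l:cocycle} and \ref{l:Baire} then give $\cond{L}$.

It remains to prove that $Z$ is acyclic in case (b), and in case (a) when $E$ has a fundamental bounded set. Suppose that $\Proj^1\sL(Z,F)=0$ for a Banach space $F$, and let $n,m$ be as in \eqref{dense}. If $(z_j)$ is bounded in $Z_n$ and null in some $Z_k$, then \eqref{dense} gives
\begin{equation}\label{null}
Tz_j\to0\qquad\text{for all }T\in L(Z_m,F).
\end{equation}
In case (b) take $F=\C$, which is complemented in $E$. Then $(z_j)$ is weakly null in $Z_m$. By the Schur property, it is null in any $Z_{m'}$ for which $Z_m\to Z_{m'}$ factors through $\ell^1(I)$. Thus \eqref{Q} holds.

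In case (a) we may assume that all $E_N$ equal $E_0$. Then $E_0$ is an infinite-dimensional injective Banach space. By Rosenthal's theorem \cite[Theorem 2.f.3]{LT} it contains a copy of $\ell^\infty$, necessarily complemented, so we may take $F=\ell^\infty$. Norming functionals give $T\in L(Z_m,\ell^\infty)$ with $\|Tz_j\|=\|z_j\|_m$ for all $j$, and \eqref{null} yields \eqref{Q}.
\end{proof}

\section{Optimality of the one-sided assumptions}\label{s:opt}

We now show that linearizability, local injectivity and local projectivity are forced by the problem.

\begin{theorem}\label{t:opt}
\emph{(i)} Fix $E$. Every $Z$ for which $(E,Z)$ satisfies $\cond{S}$ is weakly $E$-acyclic if and only if $E$ is linearizable and locally injective.

\noindent\emph{(ii)} Fix an acyclic $Z$. It is weakly $E$-acyclic for every $E$ for which $(E,Z)$ satisfies $\cond{S}$ if and only if it is linearizable and locally projective.
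\end{theorem}

Recall that $\cond{S}$ never holds if $Z$ is not acyclic.

\begin{proof}
Both ``if'' parts follow from Proposition \ref{p:core} and Lemma \ref{l:ML}. We prove the converses.

(i) Condition $\cond{S}$ holds whenever $Z$ is a Banach space. Embed $E_N$ into some $\ell^\infty(I)$. The inclusion $E_N\to E$ then extends to an operator $\ell^\infty(I)\to E_M$, so $E$ is locally injective.

Let $Z$ satisfy $\DO{\cA(E)}$. Let $F$ be the $\ell^1$-sum of the $E_M$, with projections $p_M:F\to E_M$. Let $\widetilde Z_n$ be the space of families $(c_z)_{z\in Z_n\setminus\{0\}}$ in $F$ with $\sum\|c_z\|\|z\|_n<\infty$. Summing inequalities shows that $\widetilde Z=\Ind(\widetilde Z_n)_n$ inherits each condition $\DO{W}$ from $Z$. Hence $\widetilde Z$ is weakly $E$-acyclic, and $\cond{P}$ holds for it.

Take $n,m,k,N,M,K,C$ as in $\cond{P}$, with $m$ also suitable for \eqref{Q} for $Z$, and define $w$ by \eqref{defw}. If $w(t)=1$, put $U_t=0$. Otherwise choose $z$ as in \eqref{extremal}, and decompose the operator $Tc=p_Mc_z$ in $B(\widetilde Z_m,E_M)$ as $S+R$ by $\cond{P}$. For $e\in E_M$ let $Je$ be the family whose only entry is $e$, at the place $z$. Then $U_t=RJ$ and $1-U_t=SJ$ satisfy
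\[
\|U_t\|_{E_M\to E_N}\le Ct,\qquad\|1-U_t\|_{E_M\to E_K}\le2C/w(t).
\]
So $w\in\cAop(E)$, and $Z$ satisfies $\DO{\cAop(E)}$.

(ii) We may assume $Z\neq0$. Let $F$ be the $\ell^1$-sum of the $Z_m$, with embeddings $\iota_m$ and projections $p_m$. Since $Z$ is acyclic, $\cond{S}$ holds for every Banach target space.

\emph{Local projectivity.} Take a quotient map $q:\ell^1(I)\to F$. For $T\in L(Z,F)$, the spaces $Y_n=\{(x,z)\in\ell^1(I)\times Z_n\mid qx=Tz\}$ give an exact sequence $0\to\ker q\to\Ind(Y_n)_n\to Z\to0$. It splits, because the identity of $\ker q$ extends. Hence $T$ lifts through $q$, and the map of Fr\'echet spaces $L(Z,\ell^1(I))\to L(Z,F)$ is surjective, thus open. Given $n$, there are therefore $j\ge n$ and $C$ such that, for every $\varepsilon>0$, each $T$ has a lifting whose norm on $Z_n$ is at most $C\|T\|_{Z_j\to F}+\varepsilon$.

Choose $m$ for $j$ by \eqref{dense}. Then $\iota_m=\sum T_r$ on $Z_j$, with $T_r\in L(Z,F)$ and $\sum\|T_r\|_{Z_j\to F}<\infty$. Summing liftings, we get $u\in L(Z_n,\ell^1(I))$ with $qu=\iota_m$ on $Z_n$. The inclusion $Z_n\to Z_m$ equals $p_mqu$.

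\emph{Linearizability.} Let $Z$ satisfy $\DO{W}$. Suppose first that all members of $W$ are bounded. Take $E=\bigoplus_\N F$, where $E_N$ consists of the summands $0,\dots,N$. Then $W\subseteq\cA(E)$, so $\cond{S}$ holds, and hence $\cond{P}$. Apply $\cond{P}$ with $M=N+1$ to $\iota_m$, placed in the $M$-th summand. Projecting onto that summand annihilates $R$. Composing with $p_m$, we get an operator $Z_k\to Z_m$ that equals $1$ on $Z_n$, as required.

Otherwise, choose unbounded $w_0\le w_1\le\cdots$ in $W$ such that each of the countably many functions needed for $\DO{W}$ is dominated by some $w_L$. For $i=(l,t)\in I=\N\times[1,\infty)$ define
\[
b_N(i)=1\ \ (N\le l),\qquad b_{l+1}(i)=t,\qquad b_{N+1}(i)=b_N(i)\,w_N(b_N(i))\ \ (N>l).
\]
Let $E_N=\{x\in F^I\mid\sup_i\|x_i\|/b_N(i)<\infty\}$ and $E=\Ind(E_N)_N$. The balls $B_N$ are closed for pointwise convergence, so $E$ is locally complete. For $M\ge L$ and $s\ge1$, splitting $I$ according to whether $b_M(i)\le s$ gives $B_M\subseteq sB_0+w_L(s)^{-1}B_{M+1}$. Thus every $w_L$ lies in $\cA(E)$, so $\cond{S}$ holds, and hence $\cond{P}$.

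Apply $\cond{P}$, with $M=N+1$ and $K>M$, to the operator $t\iota_m$ placed in the coordinate $(N,t)$. It lies in $B(Z_m,E_M)$. Let $S_t$ be the $(N,t)$-coordinate of the resulting $S$, composed with $t^{-1}p_m$. Then
\[
\|1-S_t\|_{Z_n\to Z_m}\le\frac Ct,\qquad\|S_t\|_{Z_k\to Z_m}\le\frac{Cb_K(N,t)}t=C(w_M*\dots*w_{K-1})(t).
\]
Since $w_M*\dots*w_{K-1}$ is an unbounded member of $W$, this is $\DOop{W}$.
\end{proof}

The next two examples show that $\cond{S}$ and $\cond{L}$ do not imply weak $E$-acyclicity in general, even under $\cond{A}$ and $(\mathrm D\Omega)$. Both rest on Bourgain's theorem \cite{B} that $\ell^1$ has an uncomplemented closed subspace $V\cong\ell^1$.

\begin{example}
\emph{There is a strict inductive limit of spaces isomorphic to $\ell^1$ that is not weakly $\ell^1$-acyclic.}
\end{example}

\begin{proof}
Let $Z_n=\{x\in\ell^1(\N;\ell^1)\mid x_i\in V\text{ for all }i\ge n\}$, and suppose that $Z$ is weakly $V$-acyclic. Take $m$ for $n=0$ in \eqref{dense}. As $x\mapsto x_m$ belongs to $L(Z_m,V)$, there is $S\in L(Z,V)$ with $\|Sx-x_m\|\le\frac12\|x\|$ on $Z_0$. On the $m$-th coordinate space $\ell^1\subseteq Z_{m+1}$, the map $S$ is an operator $\ell^1\to V$ whose restriction to $V$ is invertible. So $V$ is complemented, a contradiction.
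\end{proof}

\begin{example}
\emph{There are an inductive limit $E$ of spaces isomorphic to $\ell^\infty$ that satisfies $\cond{A}$ and an $(LB)$-space with $(\mathrm D\Omega)$ that is not weakly $E$-acyclic.}
\end{example}

\begin{proof}
The restriction map $q:\ell^\infty\to V'$ has no continuous linear right inverse. Otherwise the transpose of that inverse, followed by a projection $V''\to V$, would project $\ell^1$ onto $V$. For integers $l\ge0$ and $j\ge1$, norm $V'\times\ell^\infty$ by
\[
\|(y,x)\|_{N,l,j}=\begin{cases}2\max(\|x\|,\ j\|y-qx\|),&N\le l,\\ \max(\|y\|,\ j^{l-N}\|x\|),&N>l.\end{cases}
\]
Let $E_N\cong\ell^\infty$ be the $\ell^\infty$-sum of these spaces over $(l,j)$. As above, $E=\Ind(E_N)_N$ is locally complete.

We check $B_M\subseteq4(tB_0+t^{-1}B_{2M+1})$ in each block. Let $\|(y,x)\|_{M,l,j}\le1$. If $l\ge M$ or $j^{M+1}\le t$, then $\|(y,x)\|_{0,l,j}\le4t$. Otherwise pick $x'$ with $qx'=y$ and $\|x'\|\le1$. Then $\|(y,x')\|_{0,l,j}\le2$ and $\|(0,x-x')\|_{2M+1,l,j}\le2j^{-M-1}\le2/t$. Hence $E$ satisfies $\cond{A}$.

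Suppose that $\cAop(E)$ has an unbounded member. Then there are $N<K$ and $U\in L(E_{N+1},E_N)$ with $\|1-U\|_{E_{N+1}\to E_K}\le\frac12$. Place $(y,0)$ in the block $(N,j)$, and let $(ay,by)$ be the component of its image under $U$ in that block. Then $\|1-a\|\le\frac12$ and $\|a-qb\|\le\|U\|/(2j)$. For large $j$ the operator $qb$ is invertible, which is impossible.

Consequently $Z=k^1((j^{-n})_{n\geq0,j\geq1})$ satisfies $(\mathrm D\Omega)$ but not $\DO{\cAop(E)}$. By the proof of Theorem \ref{t:opt}(i), $\widetilde Z$ satisfies $(\mathrm D\Omega)$ and is not weakly $E$-acyclic.
\end{proof}

\section{Hilbertizable spaces}\label{s:hilbert}

For an operator $A$ between Hilbert spaces and $j\ge1$, let $\sigma_j(A)=\inf\{\|A-A'\|\mid\operatorname{rank}A'<j\}$. The goal of this section is the following characterization.

\begin{theorem}\label{t:hilbert}
Let $E$ and $Z$ be hilbertizable, with $E$ infinite-dimensional. Then $Z$ is weakly $E$-acyclic if and only if $(E,Z)$ satisfies $\cond{S}$ and
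\begin{equation}\label{log}
\begin{gathered}
\forall n\ \exists m\ge n\ \forall M\ \exists K\ge M:\\
\sup_{j\ge1}\ \log(j+1)\,\sigma_j(Z_n\to Z_m)\,\sigma_j(E_M\to E_K)<\infty .
\end{gathered}
\end{equation}
\end{theorem}

We need a finite-dimensional estimate. Step 1 of its proof is the dyadic argument of Enflo, Lindenstrauss and Pisier \cite{ELP} and of Kalton and Peck \cite{KP} for the type of twisted Hilbert spaces. Step 2 follows the idea of Maurey's extension theorem, and Step 3 uses Maurey's empirical method. We write $\nu_1$ and $\nu_2$ for the nuclear and the Hilbert--Schmidt norm.

\begin{lemma}\label{l:log}
There is an absolute constant $C_0$ with the following property. If $H$ and $F$ are Hilbert spaces with $d=\min(\dim H,\dim F)<\infty$, then each $\xi\in L(\kappa(H),F)$ has an extension to $P(H)$ of norm at most $C_0\log(d+1)\|\xi\|$.
\end{lemma}

\begin{proof}
Assume $d\ge1$ and $\|\xi\|=1$. Since $d<\infty$, continuous extensions exist. Let $\eta$ be any of them.

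\emph{Step 1.} Define a seminorm on $P(H)$ by $p(c)=\inf\{\|\xi c'\|+\|c-c'\|\mid c'\in\kappa(H)\}$. Then $p\le\|\cdot\|$, and $p(c)=\|\xi c\|$ on $\kappa(H)$. Let $x_i\in H$ and $g_i\in\C$ for $1\le i\le2^a$, and let $\epsilon_i$ be independent random signs. We claim that
\begin{equation}\label{type}
\EE\,p\Big(\sum_i\epsilon_ig_i\delta_{x_i}\Big)^2\le16(a+1)^2\sum_i|g_i|^2\|x_i\|^2 .
\end{equation}
Put $e(x)=\frac12(\delta_x-\delta_{-x})$. For a dyadic interval $J\subseteq\{1,\dots,2^a\}$ put $x_J=\sum_{i\in J}\epsilon_ig_ix_i$. Define
\[
c_{\{i\}}=\epsilon_ig_i\delta_{x_i}-e(x_{\{i\}}),\qquad c_J=e(x_{J'})+e(x_{J''})-e(x_J)\quad\text{if $J$ has halves $J',J''$}.
\]
Each $c_J$ lies in $\kappa(H)$, is an odd function of $(\epsilon_i)_{i\in J}$, and satisfies $\EE\|c_J\|^2\le8\sum_{i\in J}|g_i|^2\|x_i\|^2$. For intervals of a fixed length, the vectors $\xi c_J$ are independent and centered, hence orthogonal in mean square. There are $a+1$ lengths, and
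\[
\sum_i\epsilon_ig_i\delta_{x_i}=e(x_{\{1,\dots,2^a\}})+\sum_Jc_J .
\]
As $1+\sqrt8(a+1)\le4(a+1)$, \eqref{type} follows.

\emph{Step 2.} Let $x_i\in H$ and $y_i\in F'$, $1\le i\le L\le2^a$, satisfy $\sum x_i\otimes y_i=0$. We show that
\begin{equation}\label{trace}
\Big|\sum_iy_i(\eta\delta_{x_i})\Big|\le4(a+1)\sum_i\|x_i\|\|y_i\| .
\end{equation}
We may assume that all vectors are non-zero. With $\lambda_i=(\|y_i\|/\|x_i\|)^{1/2}$, define $u:\C^L\to P(H)$ by $ug=\sum g_i\lambda_i\delta_{x_i}$, and $v:F\to\C^L$ by $vf=(y_i(f)/\lambda_i)_i$. Let $\Pi$ be the orthogonal projection onto $\ker\pi u$. Since $\pi uv=0$, we have $\Pi v=v$. If $g$ is a standard complex Gaussian vector, then $\Pi g$ and $g-\Pi g$ are independent and centered. By Jensen's inequality, symmetry and \eqref{type},
\[
\nu_2(\xi u\Pi)^2=\EE\,p(u\Pi g)^2\le\EE\,p(ug)^2\le16(a+1)^2\sum_i\|x_i\|\|y_i\| .
\]
Also $\nu_2(v)^2=\sum\|x_i\|\|y_i\|$. The sum on the left of \eqref{trace} equals $\tr(v\eta u)=\tr(\Pi v\eta u)=\tr(v\xi u\Pi)$, which proves \eqref{trace}.

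\emph{Step 3.} Fix $a=\lceil\log_2(5d)\rceil$. Consider a finite family of any length with $\sum x_i\otimes y_i=0$ and $\sum\|x_i\|\|y_i\|=1$. Let $(x^{(l)},y^{(l)})$, $1\le l\le4d$, be independent random pairs, each equal to $(x_i,y_i/(\|x_i\|\|y_i\|))$ with probability $\|x_i\|\|y_i\|$. The operator
\[
\Theta=\frac1{4d}\sum_lx^{(l)}\otimes y^{(l)}:F\to H
\]
has rank at most $d$, and $\nu_1(\Theta)\le1$. Its summands are centered, so $\EE\nu_2(\Theta)^2=1/(4d)$ and $\EE\nu_1(\Theta)\le\frac12$. Subtracting a Schmidt representation of $\Theta$ from the above sum gives a representation of $0$ with at most $5d$ terms. By \eqref{trace},
\[
\Big|\frac1{4d}\sum_ly^{(l)}(\eta\delta_{x^{(l)}})\Big|\le8(a+1)+\|\eta\|\nu_1(\Theta).
\]
Taking expectations, we obtain
\begin{equation}\label{half}
\Big|\sum_iy_i(\eta\delta_{x_i})\Big|\le8(a+1)+\tfrac12\|\eta\| .
\end{equation}

Now $L(P(H),F)$ is the dual of the space of finitely supported families $(y_x)_{x\neq0}$ in $F'$, normed by $\sum\|x\|\|y_x\|$. By \eqref{half} and the Hahn--Banach theorem, there is $\eta'\in L(P(H),F)$ of norm at most $8(a+1)+\frac12\|\eta\|$ that agrees with $\eta$ on the families with $\sum x\otimes y_x=0$. These include $(c_xy)_x$ for all $y\in F'$ and all finitely supported $c\in\kappa(H)$, so $\eta'$ extends $\xi$. Hence the infimum $\lambda$ of the norms of all extensions satisfies $\lambda\le8(a+1)+\lambda/2$, that is, $\lambda\le16(a+1)$.
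\end{proof}

\begin{proposition}\label{p:Llog}
For hilbertizable $E$ and $Z$, condition $\cond{L}$ is equivalent to \eqref{log}.
\end{proposition}

\begin{proof}
Write $A:Z_n\to Z_m$ and $J:E_M\to E_K$ for the inclusions.

Assume \eqref{log}. Applying it twice and using $\sigma_{2j-1}(A_2A_1)\le\sigma_j(A_2)\sigma_j(A_1)$, we may replace $\log(j+1)$ by its square. Let $d_r=2^{2^r-1}$, so that $\theta_r=\sigma_{d_r}(A)\sigma_{d_r}(J)=O(4^{-r})$. Choose $A_r,J_r$ of rank less than $d_r$ with $\|A-A_r\|\le2\sigma_{d_r}(A)$ and $\|J-J_r\|\le2\sigma_{d_r}(J)$. In particular, $A_0=0$ and $J_0=0$. For $\xi\in L(\kappa_m,E_M)$ put
\[
\xi_r=(J-J_r)\,\xi\,\widehat{A-A_r}\in L(\kappa_n,E_K).
\]
Then $\xi_0=\xi|_{\kappa_n}$ and $\xi_r\to0$. Let $D=A_{r+1}-A_r$ and $h=\widehat{A-A_r}-\widehat{A-A_{r+1}}-\widehat D$. Then $h$ maps $P_n$ into $\kappa_m$, $\|h\|\le8\sigma_{d_r}(A)$, and
\[
\xi_r-\xi_{r+1}=(J_{r+1}-J_r)\,\xi\,\widehat{A-A_r}+(J-J_{r+1})\,\xi\widehat D+(J-J_{r+1})\,\xi h .
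\]
The last term is already defined on $P_n$. For the first, apply Lemma \ref{l:log} to $(J_{r+1}-J_r)\xi$, whose range has dimension at most $2d_{r+1}$. For the second, apply it to the restriction of $\xi$ to $\kappa(D(Z_n))$, where $D(Z_n)\subseteq Z_m$ has dimension at most $2d_{r+1}$. Thus $\xi_r-\xi_{r+1}$ has an extension in $L(P_n,E_K)$ of norm $O(2^r\theta_r)=O(2^{-r})$. Summing over $r$ gives \eqref{L'}.

Conversely, let $n,m$ be as in \eqref{L'} and fix $M$. The Baire argument from Lemma \ref{l:Baire}, now in the Banach space $L(\kappa_m,E_M)$, gives $K\ge M$ and $C$ such that $\xi|_{\kappa_n}$ has an extension in $CB(P_n,E_K)$ for each $\xi\in B(\kappa_m,E_M)$.

On $H=\ell^2_j$ consider the Kalton--Peck map $\omega(x)=x\log(|x|/\|x\|)$ \cite{KP}, where operations are coordinatewise and zero coordinates stay zero. Define $\eta_0\in L(P(H),H)$ by $\eta_0\delta_x=\omega(x)$, and let $\xi_0=\eta_0|_{\kappa(H)}$. We claim that $\|\xi_0\|\le1$. For finitely supported $c\in\kappa(H)$, the function
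\[
f(\zeta)=\zeta^{-1}\sum_xc_x\,x\,(|x|/\|x\|)^\zeta
\]
is entire and bounded on the strip $|\operatorname{Re}\zeta|\le1$, and $f(0)=\xi_0c$. Its $\ell^1$-norm on $\operatorname{Re}\zeta=1$ and its $\ell^\infty$-norm on $\operatorname{Re}\zeta=-1$ are at most $\|c\|$. Complex interpolation gives $\|f(0)\|\le\|c\|$.

Let $0<\rho<\sigma_j(A)$ and $0<\tau<\sigma_j(J)$. By the spectral theorem, $A$ is bounded below by $\rho$ on a $j$-dimensional subspace, and similarly for $J$. So there are contractions with $u_2Au_1=\rho\id_H$ and $v_2Jv_1=\tau\id_H$. Let $\eta\in CB(P_n,E_K)$ agree with $v_1\xi_0\widehat{u_2}$ on $\kappa_n$. As $\omega$ is homogeneous, $v_2\eta\widehat{u_1}$ agrees with $\rho\tau\eta_0$ on $\kappa(H)$. Their difference factors through $\pi$, so there is a linear map $T:H\to H$ with
\[
\|\rho\tau\omega(x)-Tx\|\le C\|x\|,\qquad x\in H.
\]
Since $\omega$ vanishes on the unit vectors $e_i$, we have $\|Te_i\|\le C$. Hence some $x=\sum\pm e_i$ satisfies $\|Tx\|\le C\sqrt j$. But $\|\omega(x)\|=\frac12\sqrt j\log j$, so $\rho\tau\log j\le4C$. This proves \eqref{log}.
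\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hilbert}]
Condition $\cond{S}$ implies that $Z$ is acyclic. By Theorem \ref{t:main}(c) and Propositions \ref{p:classes} and \ref{p:Llog}, it remains to show that a weakly $E$-acyclic $Z$ is acyclic when $E$ has a fundamental bounded set. In that case $E$ is isomorphic to an infinite-dimensional Hilbert space, so \eqref{null} holds with $F=\ell^2$. Choosing $T$ isometric on the closed span of $(z_j)$ in $Z_m$ gives \eqref{Q}.
\end{proof}

\begin{example}\label{ex:power}
\emph{Let $(\alpha_j)_{j\ge1}$ and $(\beta_j)_{j\ge1}$ be non-negative and non-decreasing. Let $Z=k^2((e^{-n\alpha_j})_{n,j})$ and $E=k^2((e^{-N\beta_j})_{N,j})$. Then $Z$ is weakly $E$-acyclic if and only if $\log\log j=O(1+\alpha_j+\beta_j)$ as $j\to\infty$.}
\end{example}

\begin{proof}
H\"older's inequality gives $(\mathrm D\Omega)$ for $Z$. Splitting the coordinates according to whether $e^{M\beta_j}\le t$ gives $B_M\subseteq tB_0+t^{-1}B_{2M}$. So $\cond{S}$ holds. The product of the approximation numbers in \eqref{log} is $e^{-(m-n)\alpha_j-(K-M)\beta_j}$, and Theorem \ref{t:hilbert} gives the result.
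\end{proof}

For $\alpha_j=\beta_j=\log\log(j+2)$, none of the inclusions between the steps is Hilbert--Schmidt. By Grothendieck's theorem, none factors through $\ell^1(I)$ or $\ell^\infty(I)$. This pair therefore has the extension property although it lies outside all the cases \eqref{four}.

\begin{remark}
Cabello S\'anchez and Garc\'ia \cite{CG} proved that operators in the Schatten classes lift to every twisted Hilbert space, and asked about operators $A$ with $\sum_j\sigma_j(A)/j<\infty$. Such operators satisfy $\sum_r2^r\sigma_{d_r}(A)<\infty$. The first part of the proof of Proposition \ref{p:Llog}, with $J=\id$ and $J_r=0$, shows that they lift as well.
\end{remark}

\section{Splitting and surjectivity of tensorized mappings}\label{s:appl}

Two classical theorems on Banach spaces give further pairs for which $\cond{S}$ alone is decisive.

\begin{corollary}\label{c:classical}
Assume \emph{(c)} of Theorem \ref{t:main}. Suppose that $E\cong k_0(A)$ and all $Z_n$ are separable, or that all $E_N$ are dual Banach spaces and all $Z_n$ are $L^1$-spaces. Then $Z$ is weakly $E$-acyclic if and only if $(E,Z)$ satisfies $\cond{S}$.
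\end{corollary}

\begin{proof}
Every exact sequence $0\to E_N\to G\to Z_n\to0$ of Banach spaces splits. This is Sobczyk's theorem in the first case and Lindenstrauss's lifting theorem in the second; see \cite{CC}. Passing to the push-out along $T\in L(F,E_N)$ shows that $\cond{L}$ holds with $m=n$.
\end{proof}

Finally, the applications in \cite[Sections 5 and 6]{DN} carry over to the new pairs.

\begin{corollary}
Let $(E,Z)$ satisfy $\cond{S}$, $\cond{L}$ and one of the assumptions \emph{(a)--(c)} of Theorem \ref{t:main}.
\begin{itemize}
\item[(i)] If $E$ is an $(LB)$-space, every exact sequence $0\to E\to Y\to Z\to0$ of $(LB)$-spaces splits.
\item[(ii)] If $0\to F\to G\overset{Q}{\to}H\to0$ is an exact sequence of Fr\'echet--Schwartz spaces with $F'\cong Z$, then $Q\,\varepsilon\id_E:G\,\varepsilon E\to H\varepsilon E$ is surjective.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{t:main}, $Z$ is weakly $E$-acyclic. For (i), extend $\id_E$ to $Y$. For (ii), we argue as in \cite[Theorem 6.1]{DN}. The strong duals form an exact sequence $0\to H'\to G'\to F'\to0$ of $(LB)$-spaces, and $Q\,\varepsilon\id_E$ is the restriction map $L(G',E)\to L(H',E)$.
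\end{proof}

For example, (ii) applies to every hilbertizable $E$ with $\cond{A}$ when $F$ is a hilbertian power series space of infinite type with $\log\log j=O(\alpha_j)$. Neither $E$ nor $F$ has to be nuclear, and $G$ and $H$ need not be hilbertizable.

\end{document}
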